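# Outliers of mesoscopic perturbations from one resolvent and two volume comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang located the outliers created by a rank-$M$ perturbation of an orthogonally or unitarily invariant $N\times N$ matrix, to accuracy $\epsilon$ and with failure probability $Ce^{-c_1N\epsilon^2+c_2M}$. We give a self-contained proof of about one page, with explicit constants and fewer hypotheses. A deterministic inequality bounds the error by the resolvent at the predicted location alone, and two comparisons of volumes control that resolvent. We then derive Huang's companion theorems on multiplicative perturbations, eigenvectors, and Wigner and Wishart matrices, without using a local law.

## 1. The theorem and its background

Let $\mathbb F=\mathbb R$ and $\beta=1$, or $\mathbb F=\mathbb C$ and $\beta=2$. Matrices have entries in $\mathbb F$, eigenvalues are listed in decreasing order, and scalars stand for multiples of the identity. The perturbation is a deterministic matrix
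$$P=V\Theta V^*,\qquad \Theta=\operatorname{diag}(\theta_1\ge\dots\ge\theta_M),\qquad \theta_j\neq0,$$
where $V$ is $N\times M$ with orthonormal columns. Fix an index $i$ and put $\theta=\theta_i$. Given a Hermitian matrix $W$ and a real number $\rho$, define an index $k$ and a gap $d$ by
$$(k,d)=\begin{cases}(i,\ \rho-\lambda_1(W))&\text{if }\theta>0,\\ (N-M+i,\ \lambda_N(W)-\rho)&\text{if }\theta<0.\end{cases}$$

**Theorem 1.** *Let $W=U^*HU$, where $H$ is deterministic and Hermitian and $U$ is Haar orthogonal ($\beta=1$) or unitary ($\beta=2$). Let $m(z)=N^{-1}\operatorname{tr}(z-H)^{-1}$, and let $\rho$ be the solution of $m(\rho)=1/\theta$ with $d>0$. Then for every $\epsilon>0$,*
$$\mathbb P\big(|\lambda_k(W+P)-\rho|>\epsilon\big)\le 2\cdot3^{\beta M}\exp\Big(-\frac{\beta Nd^2\epsilon^2}{32\,\theta^2(|\theta|+\epsilon)^2}\Big).$$

Huang's main theorem [8, Theorem 2.1] assumes in addition that $\|H\|,\|P\|\le B$, $d\ge2\delta$, $\epsilon\le\delta$ and $M=o(N)$. It bounds the same probability by
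$$C\exp(-c_1N\epsilon^2+c_2M),\tag{1}$$
with constants depending only on $B$ and $\delta$. Theorem 1 gives this with
$$C=2,\qquad c_1=\frac{\delta^2}{8B^2(B+\delta)^2},\qquad c_2=\log9.$$
It needs no bound on $\|H\|$ or on the other spikes $\theta_j$.

### Previous work

The outlier transition was found by Baik, Ben Arous and Péché [3]. Péché [16] allowed growing rank for the GUE. Benaych-Georges and Nadakuditi [6] treated invariant ensembles at fixed rank through the equation $\det D(z)=0$, where $D(z)=\Theta^{-1}-V^*(z-W)^{-1}V$.

The only earlier proof of (1) for this model that I know is Huang's. It has five ingredients:

1. the determinant equation;
2. monotonicity in $z$ of the eigenvalues of $D(z)$, with a counting function that matches their zeros to the ordered outliers;
3. estimates on the increments of $m$, needed at the points $\rho\pm\epsilon$;
4. concentration of measure on the sphere, which is quoted;
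5. a net argument.

For Wigner and Wishart matrices, Huang also uses the isotropic local laws of [9, 7].

Other approaches concern different models or give different conclusions. Peng [17] used min–max, Gaussian comparison, nets and approximate eigenvectors for Gaussian ensembles, reaching rank $o(N/\log N)$. Noiry [15] obtained limits from the spectral measure in the direction of a spike. Bandeira, Cipolloni, Schröder and van Handel [5], and Kunisky [10], treat general Gaussian noise through Lehner's formula in free probability. Afanasiev, Berlyand and Kiyashko [1] prove convergence in probability for a growing number of outliers of deformed Wigner matrices. Shmalo [18] treats rectangular mesoscopic spikes, again through the determinant equation.

### What is new

The main contribution is the proof in Section 2. It uses only the min–max principle, Fubini's theorem and the volume of an ellipsoid.

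- Ingredients 1–3 are replaced by one deterministic inequality, Lemma 2. The spectral parameter is never varied, no zeros are counted, and no estimate on increments of $m$ is needed. Repeated spikes and spikes of both signs need no extra argument.
- Ingredients 4–5 are replaced by two inclusions: a ball in a larger ball, and a cone in an ellipsoid. No concentration theorem is quoted.

Sections 3 and 4 are not needed for Theorem 1. They prove the other five theorems of [8]. The multiplicative eigenvalue theorem becomes a corollary of the additive one, and a direct Cauchy–Schwarz estimate replaces both isotropic local laws.

The underlying devices are classical. Lemma 2 is a Schur complement argument in the spirit of the residual bounds in [14, 13], and its test vectors are related to Peng's. Lemma 3 is an integral form of the usual volumetric net bound. Lemma 4 is a standard type of estimate, and its proof adapts the cone-in-a-ball bound for spherical caps in [4].

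## 2. Proof of Theorem 1

Whenever $d>0$, write
$$G=(\rho-W)^{-1},\qquad \Gamma=V^*GV.$$
Both matrices are definite, with the sign of $\theta$.

**Lemma 2.** *For every Hermitian $W$ and every real $\rho$ with $d>0$,*
$$|\lambda_k(W+P)-\rho|\le\|\Gamma^{-1}-\theta\|.$$

*Proof.* Replacing $(W,P,\rho)$ by $(-W,-P,-\rho)$ if necessary, we may assume $\theta>0$, so that $k=i$ and $\rho-W>0$. Put $\eta=\|\Gamma^{-1}-\theta\|$.

Every $x\in\mathbb F^N$ can be written uniquely as $x=GV\Gamma^{-1}y+r$ with $V^*r=0$, namely with $y=V^*x$. The cross terms in $x^*(\rho-W)x$ vanish, because $r^*(\rho-W)GV=r^*V=0$. Hence
$$x^*(W+P-\rho)x=y^*(\Theta-\theta)y-r^*(\rho-W)r+y^*(\theta-\Gamma^{-1})y.$$
The last term has modulus at most $\eta|x|^2$.

On the subspace $\{y_1=\dots=y_{i-1}=0\}$, of codimension $i-1$, the right side is therefore at most $\eta|x|^2$. On the subspace $\{r=0,\ y_{i+1}=\dots=y_M=0\}$, of dimension $i$, it is at least $-\eta|x|^2$. The min–max principle gives $|\lambda_i(W+P)-\rho|\le\eta$. ∎

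**Lemma 3.** *Let $S$ be a random Hermitian $M\times M$ matrix, and let $u$ be an independent uniform unit vector in $\mathbb F^M$. For $s>0$,*
$$\mathbb P(\|S\|\ge2s)\le3^{\beta M}\,\mathbb P(|u^*Su|\ge s).$$

*Proof.* Condition on $S$, and let $w$ be a unit eigenvector whose eigenvalue has modulus $\|S\|$. Write $u=x/|x|$, with $x$ uniform in the ball of radius $3/2$ about the origin.

With probability $3^{-\beta M}$, the point $x$ lies in the ball of radius $1/2$ about $w$. In that case $1-|w^*u|^2=\operatorname{dist}(w,\mathbb Fu)^2\le1/4$. Splitting $u$ along $w$ and $w^\perp$ gives $|u^*Su|\ge(\frac34-\frac14)\|S\|$. Now average over $S$. ∎

**Lemma 4.** *Let $A$ be a Hermitian $N\times N$ matrix with $\operatorname{tr}A=0$ and $\|A\|\le K$, and let $u$ be a uniform unit vector in $\mathbb F^N$. For $s>0$,*
$$\mathbb P(|u^*Au|\ge s)\le2e^{-\beta Ns^2/(8K^2)}.$$

*Proof.* We may assume $K=1$ and $s\le1$. Put $E=I-sA/2>0$. Since $\log(1+t)\ge t-t^2$ for $|t|\le1/2$, we have $\det E\ge e^{-Ns^2/4}$.

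Write $u=x/|x|$, with $x$ uniform in the unit ball. If $u^*Au\ge s$, then $x^*Ex\le u^*Eu\le1-s^2/2\le e^{-s^2/2}$. So $x$ lies in an ellipsoid whose volume, relative to the unit ball, is
$$\big(e^{-Ns^2/2}/\det E\big)^{\beta/2}\le e^{-\beta Ns^2/8}.$$
The same argument applies to $-A$. ∎

*Proof of Theorem 1.* For every unit vector $u\in\mathbb F^M$, the vector $UVu$ is uniform on the sphere of $\mathbb F^N$. So for $A$ as in Lemma 4, Lemmas 3 and 4 give
$$\mathbb P(\|V^*U^*AUV\|\ge\xi)\le2\cdot3^{\beta M}e^{-\beta N\xi^2/(32K^2)}.\tag{2}$$

Take $A=(\rho-H)^{-1}-1/\theta$, so that $V^*U^*AUV=\Gamma-1/\theta$. The eigenvalues of $(\rho-H)^{-1}$ have a common sign, modulus at most $1/d$, and mean $1/\theta$. Thus $\operatorname{tr}A=0$, and we may take $K=1/d$. Finally,
$$\|\Gamma-1/\theta\|\le\xi:=\frac{\epsilon}{|\theta|(|\theta|+\epsilon)}\quad\Longrightarrow\quad\|\Gamma^{-1}-\theta\|\le\epsilon.\tag{3}$$
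Indeed, the hypothesis gives $\|\Gamma^{-1}\|\le(1/|\theta|-\xi)^{-1}=|\theta|+\epsilon$, and $\Gamma^{-1}-\theta=\theta\,\Gamma^{-1}(1/\theta-\Gamma)$. The theorem follows from (2), (3) and Lemma 2. ∎

## 3. Multiplicative perturbations and eigenvectors

In the multiplicative model all $\theta_j>-1$, and the perturbed matrix is $RWR$ with $R=(I+P)^{1/2}$. Put
$$Q=I-R^{-2}=V\Theta(I+\Theta)^{-1}V^*,\qquad\text{so that}\qquad RWR-\rho=R(W+\rho Q-\rho)R.$$
Every Hermitian $A$ satisfies $|\lambda_k(RAR)|\le\|R\|^2|\lambda_k(A)|$. To see this, apply min–max on the preimages under $R$ of the two extremal subspaces for $\lambda_k(A)$. Therefore
$$|\lambda_k(RWR)-\rho|\le\|I+P\|\;|\lambda_k(W+\rho Q)-\rho|.\tag{4}$$
If $\rho>0$, the spikes $\rho\theta_j/(1+\theta_j)$ of the additive perturbation $\rho Q$ have the same order and signs as the $\theta_j$.

**Theorem 5** ([8, Theorems 2.7, 3.1, 3.2]). *Let $W=U^*HU$ as above, with $\|H\|,\|P\|\le B$. Consider either of the following models.*

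- *Additive: $\widetilde W=W+P$, $m(\rho)=1/\theta$, and $\alpha=-1/(\theta^2m'(\rho))$.*
- *Multiplicative: $H\ge0$, $\widetilde W=RWR$, $T(\rho)=1/\theta$ where $T(z)=zm(z)-1$, and $\alpha=-(1+\theta)/(\theta^2\rho\,T'(\rho))$.*

*Suppose $d\ge2\delta$ and $0<\epsilon\le\delta$. Outside an event of probability at most (1), the eigenvalue $\lambda=\lambda_k(\widetilde W)$ and each of its unit eigenvectors $v$ satisfy, with $y=V^*v$,*
$$|\lambda-\rho|\le\epsilon,\qquad|(\Theta-\theta)y|\le C\epsilon,\qquad\big||y|^2-\alpha\big|\le C\epsilon.$$
*All constants depend only on $B$ and $\delta$.*

*Proof.* Put $\tau=1/m(\rho)$. It has the sign of $\theta$, and $2\delta\le d\le|\tau|\le|\rho|+B$.

**Eigenvalues.** In the additive model $\tau=\theta$ and $|\rho|\le B+d\le2B$, and Theorem 1 applies directly.

In the multiplicative model $\rho/\tau=(1+\theta)/\theta$. So $\rho>0$, and $\tau$ is the $i$-th spike of $\rho Q$. Also $\rho\le B+B^2$, because $\rho>B$ forces $1/B\le T(\rho)\le B/(\rho-B)$. Hence $\tau=O(1)$. Apply Theorem 1 to $\rho Q$ with accuracy $\epsilon/(1+B)$, and use (4).

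**Eigenvectors.** This part follows the computation in [6, 8]. Put $\kappa=-\tau^2m'(\rho)=\tau^2N^{-1}\operatorname{tr}G^2$. Then $\kappa=O(1)$, and $\kappa\ge1$ by Cauchy–Schwarz.

When $|\lambda-\rho|\le\epsilon$, we have $G_\lambda:=(\lambda-W)^{-1}=G+O(\epsilon)$ in norm. Apply (2) to the traceless parts of $(\rho-H)^{-1}$ and $(\rho-H)^{-2}$. With the required probability,
$$V^*G_\lambda V=1/\tau+O(\epsilon),\qquad V^*G_\lambda^2V=\kappa/\tau^2+O(\epsilon).$$
Suppose that $(\lambda-W)x=Vb$ with $|x|=O(1)$. Then $|b|=O(1)$ and $x=G_\lambda Vb$, so
$$b=\tau V^*x+O(\epsilon),\qquad|x|^2=\kappa|V^*x|^2+O(\epsilon).\tag{5}$$

In the additive model take $x=v$ and $b=\Theta y$. Since $\alpha=1/\kappa$, (5) is the claim.

In the multiplicative model take $x=Rv$. Then $(\lambda-W)x=\lambda Qx$, so
$$b=\lambda\Theta(I+\Theta)^{-1/2}y,\qquad V^*x=(I+\Theta)^{1/2}y,\qquad|x|^2=1+y^*\Theta y.$$
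Multiplying the first relation of (5) by $(I+\Theta)^{1/2}$ gives
$$\frac\tau\theta(\Theta-\theta)y=\big(\rho\Theta-\tau(I+\Theta)\big)y=O(\epsilon).$$
Since $|\tau/\theta|\ge2\delta/B$, we get $(\Theta-\theta)y=O(\epsilon)$. The second relation of (5) now reads
$$\big((1+\theta)\kappa-\theta\big)|y|^2=1+O(\epsilon).$$
The bracket is at least $1$, and it equals $1/\alpha$ because $T'(\rho)=m(\rho)+\rho m'(\rho)$. ∎

## 4. Wigner and Wishart matrices without a local law

As in [8], the entries are now real i.i.d. variables with mean $0$ and variance $1$, satisfying a logarithmic Sobolev inequality with constant $\gamma$. The two models are:

| | Wigner | Wishart |
|---|---|---|
| $W$ | $N^{-1/2}(w_{jl})$, symmetric | $XX^{\mathsf T}$, with $X=p^{-1/2}(x_{jl})$ of size $N\times p$ |
| $\widetilde W$ | $W+P$ | $RWR$ |
| separation | $\lvert\theta\rvert\ge1+2\delta$ | $\lvert\theta\rvert\ge\sqrt\phi+2\delta$ |
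| $\rho$ | $\theta+1/\theta$ | $(1+\theta)(1+\phi/\theta)$ |
| $\tau$ | $\theta$ | $\rho\theta/(1+\theta)=\theta+\phi$ |
| bulk $J$ | $[-2,2]$ | $[(1-\sqrt\phi)^2,(1+\sqrt\phi)^2]$ |

Here $\phi=N/p$ lies in a fixed compact subset of $(0,1)$. In [8], $\phi$ denotes the limit of $N/p$. The exact ratio is needed when $N/p$ converges more slowly than $\epsilon$ tends to zero, since otherwise the outlier is centred at the wrong point.

**Theorem 6** ([8, Theorems 2.8, 3.3]). *Assume $\|P\|\le B$ and the separation condition. For $0<\epsilon\le\delta$, the probability that $|\lambda_k(\widetilde W)-\rho|>\epsilon$ is at most (1). The constants depend only on $B,\delta,\gamma$ and the range of $\phi$.*

We use two textbook facts about the unperturbed matrices.

**(F1)** (Poincaré and Herbst; see [12].) A smooth function $\Phi$ of the entries satisfies $\operatorname{Var}\Phi\le\gamma\,\mathbb E|\nabla\Phi|^2$. A real $L$-Lipschitz function satisfies $\mathbb P(|\Phi-\mathbb E\Phi|\ge t)\le2e^{-t^2/(2\gamma L^2)}$.

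**(F2)** (Wigner, Marchenko–Pastur, Bai–Yin; see [2, Chapters 2, 3, 5].) In probability, the empirical spectral measure of $W$ approaches the semicircle or Marchenko–Pastur law on $J$, and the extreme eigenvalues approach the endpoints of $J$. By the explicit formulas for these laws, their Stieltjes transform at $\rho$ equals $1/\tau$.

The convergence in (F2) is uniform over the allowed $\phi$ and over entry laws with a given $\gamma$. Indeed, these laws are uniformly sub-Gaussian. So along a subsequence of any given sequence, $\phi$ converges and the entries can be coupled to converge in $L^4$. By Latała's inequality [11], a matrix of dimensions $O(N)$ with independent centred entries of $L^4$ norm at most $\eta$ has expected norm $O(\eta\sqrt N)$. This reduces the assertion to the limiting entry law.

*Proof of Theorem 6.* By enlarging $C$, we may assume that $N$ is large. In both models $2\delta\le|\tau|\le B+1$. The point $\rho$ lies on the side of $J$ given by the sign of $\theta$, at distance at least $d_0=4\delta^2/B$. In the Wishart model $\rho>0$.

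Let $\Omega$ be the event that the spectrum of $W$ lies within $d_0/2$ of $J$. The eigenvalues of a Wigner matrix and the singular values of $X$ are $O(N^{-1/2})$-Lipschitz in the entries. So (F1) and (F2) show that $\mathbb P(\Omega^c)\le Ce^{-cN}$, and that each moment of $\|W\|$ is $O(1)$.

Put $z=\rho+\sqrt{-1}/N$. Let $W_j$ be $W$ with row and column $j$ removed, and set
$$\mathcal G=(z-W)^{-1},\qquad\mathcal G_j=(z-W_j)^{-1}.$$
These matrices have norm at most $N$ always, and at most $2/d_0$ on $\Omega$. Hence each moment of their norms is $O(1)$.

**Step 1: the mean resolvent is almost scalar.** Let $w_j$ be column $j$ of $W$ without its diagonal entry. In both models $\mathbb E[w_j\mid W_j]=0$. The variables $q_j=W_{jj}+w_j^{\mathsf T}\mathcal G_jw_j$ have a common law; call their mean $q$.

Fix a unit vector $u\in\mathbb C^N$, and let $u^{(j)}$ be $u$ without coordinate $j$. Eliminating all other coordinates from $(z-W)\mathcal Gu=u$ gives
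$$(z-q_j)(\mathcal Gu)_j=u_j+w_j^{\mathsf T}\mathcal G_ju^{(j)}.$$
The last term has mean zero, so
$$(z-q)\,\mathbb E(\mathcal Gu)_j-u_j=\mathbb E\big[(q_j-q)(\mathcal Gu)_j\big].$$
Apply Cauchy–Schwarz and sum over $j$:
$$|(z-q)\,\mathbb E\mathcal Gu-u|^2\le\operatorname{Var}(q_1)\;\mathbb E|\mathcal Gu|^2.\tag{6}$$

The differential of $q_1$ is $\psi^{\mathsf T}(\mathrm dW)\psi$, where $\psi=(1,\mathcal G_1w_1)$. As a function of the entries, $W$ has derivative of norm $O((1+\|W\|)N^{-1/2})$. So (F1) and the moment bounds give $\operatorname{Var}(q_1)=O(1/N)$.

Thus (6) says that $(z-q)\mathbb E\mathcal G=I+O(N^{-1/2})$ in operator norm. Put $g=N^{-1}\mathbb E\operatorname{tr}\mathcal G=O(1)$. Taking the normalized trace of this relation, and then multiplying the relation by $g$, gives
$$(z-q)g=1+O(N^{-1/2}),\qquad\|\mathbb E\mathcal G-g\|=O(N^{-1/2}).\tag{7}$$

**Step 2: identifying the scalar.** The matrix $\mathcal G-(0\oplus\mathcal G_1)=\psi\psi^{\mathsf T}/(z-q_1)$ has rank one, so its trace is at most $\|\mathcal G\|+\|\mathcal G_1\|$ in modulus. Hence $\mathbb E\operatorname{tr}\mathcal G_1=Ng+O(1)$. Averaging $q_1$ over the first row of $W$ or of $X$ gives
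$$\begin{aligned}q&=N^{-1}\mathbb E\operatorname{tr}\mathcal G_1=g+O(1/N)&&\text{(Wigner)},\\ q&=1+p^{-1}\mathbb E\operatorname{tr}(\mathcal G_1W_1)=1-\phi+\phi\rho g+O(1/N)&&\text{(Wishart)}.\end{aligned}$$
The first relation in (7) therefore factors as
$$(1-\tau g)(1-\tau'g)=O(N^{-1/2}),$$
where $\tau'=1/\theta$ for Wigner and $\tau'=\phi+\phi/\theta$ for Wishart.

By (F2), $g=1/\tau+o(1)$. Since $|\tau-\tau'|\ge2\delta$ and $|\tau'|\le2$, the second factor is bounded away from zero. So $g=1/\tau+O(N^{-1/2})$, and
$$\|\mathbb E\mathcal G-1/\tau\|=O(N^{-1/2}).\tag{8}$$

**Step 3: conclusion.** Fix a real unit vector $u$. On $\Omega$, the function $u^{\mathsf T}Gu$ of the entries is bounded, and by the resolvent identity it is $O(N^{-1/2})$-Lipschitz. As in [8], extend it to a function $\Phi$ on the whole space with the same two bounds.

Then $\mathbb E\Phi=u^{\mathsf T}\mathbb E\mathcal Gu+O(1/N)$, which equals $1/\tau+O(N^{-1/2})$ by (8). So (F1) gives
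$$\mathbb P\big(\Omega\cap\{|u^{\mathsf T}Gu-1/\tau|\ge s\}\big)\le Ce^{-cNs^2}\qquad(s>0),$$
where the constant $C$ covers the range $s=O(N^{-1/2})$.

Apply Lemma 3 with $S=\Gamma-1/\tau$ on $\Omega$ and $S=0$ elsewhere. Outside an event of probability at most $C3^Me^{-cN\xi^2/4}+Ce^{-cN}$, we have $d>0$ and $\|\Gamma-1/\tau\|\le\xi$.

Take $\xi$ to be a small constant multiple of $\epsilon$. Then (3), with $\tau$ in place of $\theta$, gives $\|\Gamma^{-1}-\tau\|\le\epsilon/(1+B)$. Lemma 2 finishes the Wigner case. Lemma 2 for $\rho Q$, together with (4), finishes the Wishart case. ∎
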